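\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\x}{\times}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\del}{\partial}
\newcommand{\hf}{\widehat{HF}}
\newcommand{\co}{\colon\thinspace}

\begin{document}
\title[Weakly, not strongly fillable structures]{Weakly, not strongly
fillable contact structures with non--vanishing invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Ozsv\'ath--Szab\'o contact invariant does not determine
whether a weakly fillable contact structure is strongly fillable.
Infinitely many closed hyperbolic three--manifolds carry a weakly, not
strongly fillable contact structure whose invariant survives in reduced
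Floer homology over every coefficient ring, twisted or untwisted.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

All three--manifolds in this paper are closed, connected and oriented,
and all contact structures are positive and cooriented. A \emph{weak
filling} of a contact three--manifold $(Y,\xi)$ is a compact symplectic
four--manifold $(X,\om)$ with oriented boundary $Y$ and $\om|_\xi>0$. The
filling is \emph{strong} if, near the boundary, $\om$ has a primitive
which restricts to a contact form for $\xi$. Stein fillings are strong.
A weak filling can be deformed into a strong one whenever
$[\om|_Y]\in H^2(Y;\R)$ is zero, so the two notions of fillability agree
on rational homology spheres~\cite{El2,OO}. In general they differ.
Giroux found infinitely many weakly fillable structures on the
three--torus~\cite{Gi}, and Eliashberg proved that only one of them is
strongly fillable~\cite{El1}.

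Ozsv\'ath and Szab\'o attached to $\xi$ a class in the Heegaard Floer
homology of $-Y$~\cite{OS2}. It can be defined over any commutative
$\Z[H_2(Y)]$--algebra $A$, giving elements
\[
\widehat c(\xi;A)\in\hf(-Y;A),\qquad c^+(\xi;A)\in HF^+(-Y;A).
\]
The invariant is called \emph{untwisted} when $H_2(Y)$ acts trivially on
$A$. A weak filling forces the invariant twisted by $[\om]$ to be
non--zero, and a strong filling forces the untwisted invariant to be
non--zero~\cite{OS1}. Ghiggini showed that the untwisted invariant of a
weakly fillable structure can vanish, so that Floer homology can tell
the two kinds of fillability apart~\cite{Gh}.

The main sources of weakly, not strongly fillable structures are Giroux
torsion~\cite{DG,Ga} and its generalization, planar
torsion~\cite{NW,We}. Both kill the untwisted
invariant~\cite{GHV,We,CGH}. Ding and Li gave further examples on torus
bundles~\cite{DL}, but we know of no proof that their untwisted
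invariants are non--zero. In the other direction, Lisca and Stipsicz
found non--fillable structures with non--zero invariant~\cite{LS}. These
live on rational homology spheres and have no weak fillings either. This
leaves the question of whether Ghiggini's obstruction is complete:
\emph{must a weakly fillable contact structure with non--zero untwisted
invariant be strongly fillable?}

We show that the answer is no, and that neither passing to reduced Floer
homology nor changing the coefficients repairs it. We write $HF_{red}$
for the cokernel of the natural map $HF^\infty\to HF^+$.

\begin{thm}\label{t:main}
There are infinitely many hyperbolic three--manifolds $Y$ with
$b_1(Y)=1$, each carrying contact structures $\xi_1$ and $\xi_2$ which
are homotopic as plane fields and have the following properties.
\begin{itemize}
\item[(a)] The structure $\xi_1$ is Stein fillable. A class
$\Om\in H^2(Y;\R)$ equals $[\om|_Y]$ for some weak filling $(X,\om)$ of
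$\xi_2$ if and only if $\Om\neq 0$. In particular, $\xi_2$ is weakly but
not strongly fillable.
\item[(b)] For every non--zero commutative $\Z[H_2(Y)]$--algebra $A$, the
class $c^+(\xi_2;A)$ has non--zero image in $HF_{red}(-Y;A)$. This
includes the untwisted invariants over $\Z$ and over every field.
\item[(c)] Let $\F$ be a field and $\Lambda=\F[H_2(Y)]$. There is an
automorphism of the $\Lambda$--module $\hf(-Y;\Lambda)$, preserving
$Spin^c$ structures and gradings, which sends
$\widehat c(\xi_1;\Lambda)$ to $\widehat c(\xi_2;\Lambda)$.
\end{itemize}
\end{thm}

By (c), no property of the fully twisted module $\hf(-Y;\Lambda)$ with its
contact class characterizes strong fillability, even among weakly
fillable structures in one homotopy class on one manifold.

The examples are constructed in Section~\ref{s:surgery}, by Legendrian
surgery on a manifold with Giroux torsion along a torus $T$. The surgery
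is arranged so that, modulo the class of an embedded sphere, the
multiples of $[T]$ which survive in $H_2(Y)$ are those divisible by a
given $n\geq 2$. The proof then has two steps.

In the first step, carried out in Section~\ref{s:invariants}, we compute
with the contact invariant. Giroux torsion multiplies it by $t-1$, where
$t$ records $[T]$. Making the coefficients on $Y$ untwisted only imposes
the relation $t^n=1$, and this does not kill $t-1$.

In the second step, in Section~\ref{s:proof}, we turn to fillings. A
strong filling of $Y$ would give a weak filling of the original manifold
with $n\int_T\om=0$. Areas are real numbers, so $\int_T\om=0$, and this
is incompatible with Giroux torsion.

Both steps build on earlier work. The factor $t-1$ is due to Ghiggini and
Honda~\cite{GH}, and Ghiggini and Van Horn-Morris used it to study
Legendrian surgeries on torus bundles~\cite{GV}. The second step rests on
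the decomposition theorem of Christian and Menke~\cite{CM}. Min applied
that theorem to surgeries on manifolds with torsion in order to obstruct
exact fillings~\cite{Mi}. The new ingredient is the use of the sphere and
the integer $n$ to make the two steps disagree.

\section{Surgery presentations for $\xi_1$ and $\xi_2$}\label{s:surgery}

Homology has integer coefficients unless we say otherwise. We use the
same symbol for a closed oriented surface and its homology class.

\subsection*{The starting manifold}
On $T^3=\R^3/(2\pi\Z)^3$ let
\[
\tau_k=\ker\big(\cos(kz)\,dx-\sin(kz)\,dy\big),\qquad k=1,2.
\]
Let $T_1$, $T_2$ and $T$ be the tori $\{x=0\}$, $\{y=0\}$ and $\{z=0\}$,
oriented dually to the three coordinate circles. The torus $T$ is
pre--Lagrangian, and $\tau_2$ is obtained from $\tau_1$ by a full Lutz
twist along $T$, that is, by inserting a layer in which the planes turn
through $2\pi$. Both structures are homotopic to $\ker dz$ as plane
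fields.

The structure $\tau_1$ is the boundary of the Stein domain $DT^*T^2$, and
the $z$--circles bound the cotangent fibers. This domain has two
one--handles and one two--handle~\cite{Go}. Hence $(T^3,\tau_1)$ is
obtained by Legendrian surgery on a knot in the standard
$\#^2S^1\x S^2$, and the belt circle of the two--handle is a $z$--circle.

The right--handed $(2,5)$ torus knot has a Legendrian representative with
Thurston--Bennequin invariant $2$. Legendrian surgery on it gives a
contact integral homology sphere $Z$, bounding a Stein domain $X_Z$ with
intersection form $\langle+1\rangle$. We need $Z$ only for the statement
about reduced Floer homology. Set
\[
Y_0=T^3\,\#\,(S^1\x S^2)\,\#\,Z.
\]
Let $\eta_k$ be the contact connected sum of $\tau_k$, the standard
structure on $S^1\x S^2$ and the above structure on $Z$, formed away from
the three tori. Then $\eta_1$ is Stein fillable, and $\eta_2$ is obtained
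from it by a full Lutz twist along $T$. The two structures are homotopic
and have trivial first Chern class.

Let $S=\{pt\}\x S^2$, and let $\sigma\in H_1(Y_0)$ be the class of
$S^1\x\{pt\}$, so that $\sigma\cdot S=1$. The classes $T_1,T_2,T,S$ form
a basis of $H_2(Y_0)$.

\subsection*{The surgery}
Fix an integer $n\geq 2$, and let $\gamma_x,\gamma_y,\gamma_z\in
H_1(Y_0)$ be the classes of the coordinate circles. Choose a link
$L=L_1\cup L_2\cup L_3\subset Y_0$ with
\begin{equation}\label{e:link}
[L_1]=\gamma_x,\qquad [L_2]=\gamma_y,\qquad [L_3]=\gamma_z+n\sigma .
\end{equation}
By a theorem of Myers~\cite{My}, every link in a closed three--manifold
is homotopic to one with hyperbolic complement, so we may assume that $L$
is hyperbolic.

For $k=1,2$, approximate $L$ by a Legendrian link in $(Y_0,\eta_k)$. A
stabilization of either sign lowers the contact framing by one.
Therefore, for every framing $f$ of $L$ which is sufficiently negative on
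each component, there are Legendrian links
$\mathcal L_k\subset(Y_0,\eta_k)$ such that
\begin{itemize}
\item $\mathcal L_1$ and $\mathcal L_2$ are smoothly isotopic to $L$, and
both have contact framing $f$;
\item every component of $\mathcal L_2$ has been stabilized at least once
positively and at least once negatively.
\end{itemize}
Legendrian surgery on $\mathcal L_k$ gives a contact structure $\xi_k$ on
a manifold $Y$ which does not depend on $k$. Let $W$ be the trace of the
surgery, a cobordism from $Y_0$ to $Y$.

By Thurston's Dehn surgery theorem~\cite{Th}, $Y$ is hyperbolic once $f$
is negative enough, and its shortest geodesic has length tending to zero
as $f\to-\infty$. So we obtain infinitely many hyperbolic manifolds. From
now on $Y$ is one of them.

\begin{lem}\label{l:homology}
The inclusion induces an isomorphism $H_2(Y_0)\cong H_2(W)$. Under this
identification, $H_2(Y)$ maps isomorphically onto the subgroup generated
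by $nT-S$. In particular $b_1(Y)=1$.
\end{lem}

\begin{proof}
We have $H_3(W,Y_0)=0$, and the boundary map
$H_2(W,Y_0)\cong\Z^3\to H_1(Y_0)$ is injective by~\eqref{e:link}. This
gives the first statement. Since $H_3(W,Y)=0$, the group $H_2(Y)$ is the
kernel of $H_2(W)\to H_2(W,Y)\cong\Z^3$. This map records the
intersections with the cores of the handles, so it sends
$a_1T_1+a_2T_2+aT+bS$ to $(a_1,a_2,a+nb)$, up to signs.
\end{proof}

\begin{lem}\label{l:homotopic}
The plane fields $\xi_1$ and $\xi_2$ are homotopic and have trivial first
Chern class.
\end{lem}

\begin{proof}
The two Legendrian surgeries give almost--complex structures $J_1$ and
$J_2$ on $W$. The classes of $dx,dy,dz$ show that
$H^1(Y_0)\to H^2(W,Y_0)\cong\Z^3$ is onto. Hence $H^2(W)\to H^2(Y_0)$ is
injective. As $\eta_1$ and $\eta_2$ are homotopic with $c_1=0$, it
follows that $J_1$ and $J_2$ determine the same $Spin^c$ structure on
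$W$, and that $c_1(W,J_k)=0$. Thus $\xi_1$ and $\xi_2$ determine the same
$Spin^c$ structure on $Y$, with trivial first Chern class. Gompf's
three--dimensional invariant satisfies
\[
d_3(\xi_k)=d_3(\eta_k)-\tfrac14\big(3\,\mathrm{sign}(W)+2\chi(W)\big),
\]
and the right--hand side does not depend on $k$. A plane field with
torsion first Chern class is determined up to homotopy by its $Spin^c$
structure and $d_3$~\cite{Go}.
\end{proof}

\begin{lem}\label{l:fillings}
The structure $\xi_1$ is Stein fillable. Every non--zero class in
$H^2(Y;\R)$ is the restriction of the symplectic class of a weak filling
of $\xi_2$.
\end{lem}

\begin{proof}
The first statement holds because $\eta_1$ is Stein fillable.

For the second we start from Giroux's filling~\cite{Gi}. The structure
$\tau_2$ is isotopic to
$\ker(C\,dz+\cos(2z)\,dx-\sin(2z)\,dy)$, which is close to $\ker dz$ for
large $C$. So it is weakly filled by $T^2\x D^2$ with a product form, and
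$T$ has positive area. The map $(x,y,z)\mapsto(x,-y,-z)$ preserves the
contact form of $\tau_2$ and reverses the orientation of $T$. Using this
map and rescaling, we can give $T$ any area $a\neq 0$.

Weinstein handles can be attached to weak fillings, after a change of the
symplectic form near the boundary which preserves its cohomology class;
see~\cite{EH}. Take the boundary connected sum of $T^2\x D^2$ with
$S^1\x B^3$ and $X_Z$, and attach two--handles along $\mathcal L_2$. The
result is a weak filling of $\xi_2$ in which $S$ bounds a ball. By
Lemma~\ref{l:homology}, the generator of $H_2(Y)$ has area $na$.
\end{proof}

\section{Contact invariants of $\xi_1$ and $\xi_2$}\label{s:invariants}

\subsection*{Twisted coefficients}
Let $M$ be a three--manifold. We identify $H^1(M)$ with $H_2(M)$ and write
$e^h\in\Z[H_2(M)]$ for the element given by $h\in H_2(M)$. A commutative
$\Z[H_2(M)]$--algebra is a commutative ring $B$ with a homomorphism
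$H_2(M)\to B^\x$. Contact invariants with coefficients in $B$ are defined
up to multiplication by the units $\pm e^h$, and we fix representatives.
The natural map $\hf\to HF^+$ sends $\widehat c$ to $c^+$. A homomorphism
of algebras induces maps on Floer homology which preserve the contact
invariant and commute with $HF^\infty\to HF^+$.

We use three known results. The first is naturality under Legendrian
surgery.

\begin{thm}[\cite{OS2,OS3}, {\cite[\S3]{GV}}]\label{t:natural}
Let $(M',\zeta')$ be obtained from $(M,\zeta)$ by Legendrian surgery on a
link, with trace $V$. Let $B$ be a commutative ring and
$\rho\co H_2(V)\to B^\x$ a homomorphism, which we restrict to $H_2(M)$ and
$H_2(M')$. Then there are $B$--linear maps
\[
F_V^\circ\co HF^\circ(-M';B)\to HF^\circ(-M;B),\qquad \circ\in\{\infty,+\},
\]
commuting with $HF^\infty\to HF^+$, such that
\[
F^+_V\big(c^+(\zeta';B)\big)=\pm\rho(h)\,c^+(\zeta;B)
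\]
for some $h\in H_2(V)$. \qed
\end{thm}

The twisted cobordism map of the canonical $Spin^c$ structure takes values
in Floer homology with coefficients in
$B\otimes_{\Z[H_2(M')]}\Z[K]$, where $K$ is the image of $H_2(\del V)$ in
$H_2(V)$. The map $F_V^\circ$ above is its composition with the change of
coefficients $b\otimes e^h\mapsto b\rho(h)$.

\begin{thm}[\cite{GH}]\label{t:lutz}
If $\zeta'$ is obtained from the contact structure $\zeta$ on $M$ by a
full Lutz twist along a pre--Lagrangian torus $T$, then
\[
\widehat c(\zeta';\Z[H_2(M)])=(e^T-1)\,\widehat c(\zeta;\Z[H_2(M)])
\]
up to multiplication by a unit $\pm e^h$. \qed
\end{thm}

\begin{thm}[{\cite[Theorem~4.2]{OS1}}]\label{t:weak}
Let $(X,\om)$ be a weak filling of $(M,\zeta)$. Make the group ring
$\Z[\R]$ into a $\Z[H_2(M)]$--algebra by sending $h$ to $\int_h\om\in\R$.
Then $\widehat c(\zeta;\Z[\R])\neq 0$. \qed
\end{thm}

\subsection*{Detecting the invariants}
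Let $N=(\#^3S^1\x S^2)\,\#\,Z$, and let $\nu$ be the contact structure
which $N$ carries as the boundary of the Stein domain
$X_N=(\natural^3S^1\x B^3)\,\natural\,X_Z$.

\begin{lem}\label{l:base}
Let $B$ be a commutative ring on which $H_2(N)$ acts trivially. There is a
$B$--linear map $\Psi\co HF^+(-N;B)\to B$ which vanishes on the image of
$HF^\infty(-N;B)$ and satisfies $\Psi(c^+(\nu;B))=\pm1$.
\end{lem}

\begin{proof}
Remove a ball from $X_N$ and view the result as a cobordism from $-N$ to
$-S^3$. Let $G^+$ and $G^\infty$ be the maps given by its canonical
$Spin^c$ structure. Over $\Z$, the map $G^+$ sends $c^+(\nu)$ to a
generator of $HF^+_0(-S^3)\cong\Z$~\cite[Theorem~4]{Pl}. Since
$b_2^+(X_N)>0$, we have $G^\infty=0$~\cite[Lemma~8.2]{OS3}.

The manifold $N$ is the connected sum of a homology sphere with copies of
$S^1\x S^2$, so $HF^\infty(-N;\Z)$ is free abelian. Hence
$HF^\infty(-N;B)=HF^\infty(-N;\Z)\otimes B$, and $G^\infty$ also vanishes
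over $B$. Let $\Psi$ be $G^+$ followed by the projection onto
$HF^+_0(-S^3;B)\cong B$.
\end{proof}

By the description of $DT^*T^2$ in Section~\ref{s:surgery}, the manifold
$(Y_0,\eta_1)$ is obtained from $(N,\nu)$ by Legendrian surgery on a knot.
Let $V$ be the trace.

\begin{lem}\label{l:trace}
The inclusion induces an isomorphism $H_2(Y_0)\cong H_2(V)$, under which
the image of $H_2(N)$ is spanned by $T_1$, $T_2$ and $S$.
\end{lem}

\begin{proof}
Turned upside down, $V$ is obtained from $Y_0$ by attaching a two--handle
along a $z$--circle. Since $\gamma_z$ has infinite order, the first
statement follows as in Lemma~\ref{l:homology}. As in that lemma, the image
of $H_2(N)$ consists of the classes having intersection number zero with
$\gamma_z$.
\end{proof}

\begin{prop}\label{p:functional}
Let $A$ be a commutative $\Z[H_2(Y)]$--algebra and $k\in\{1,2\}$. There is
an $A$--linear map
\[
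\Phi_k\co HF^+(-Y;A)\to A
\]
which vanishes on the image of $HF^\infty(-Y;A)$ and satisfies
$\Phi_k(c^+(\xi_k;A))=1$.
\end{prop}

\begin{proof}
Let $u\in A^\x$ be the image of the generator $nT-S$ of $H_2(Y)$, and put
\[
B=A[t]/(t^n-u).
\]
This is a free $A$--module with basis $1,t,\ldots,t^{n-1}$, and $t$ is a
unit of $B$. Define $\rho\co H_2(Y_0)\to B^\x$ by
\[
\rho(T)=t,\qquad \rho(T_1)=\rho(T_2)=\rho(S)=1 .
\]
By Lemmas~\ref{l:homology} and~\ref{l:trace} we may regard $\rho$ as
defined on $H_2(W)$ and on $H_2(V)$, and it is trivial on $H_2(N)$. Since
$\rho(nT-S)=t^n=u$, the inclusion $A\subset B$ is a homomorphism of
$\Z[H_2(Y)]$--algebras. We can therefore form the composition $\Theta_k$ of
the maps
\begin{multline*}
HF^+(-Y;A)\longrightarrow HF^+(-Y;B)
\xrightarrow{\ F^+_W\ } HF^+(-Y_0;B)\\
\xrightarrow{\ F^+_V\ } HF^+(-N;B)\xrightarrow{\ \Psi\ } B,
\end{multline*}
where $F^+_W$ is given by the surgery on $\mathcal L_k$. The first three
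maps commute with $HF^\infty\to HF^+$. By Lemma~\ref{l:base}, $\Theta_k$
vanishes on the image of $HF^\infty(-Y;A)$.

We now follow the contact class, ignoring factors $\pm t^j$. By
Theorem~\ref{t:natural}, the first two maps send $c^+(\xi_k;A)$ to
$c^+(\eta_k;B)$. By Theorem~\ref{t:lutz} this equals
$(t-1)^{k-1}c^+(\eta_1;B)$. By Theorem~\ref{t:natural} and
Lemma~\ref{l:base}, the last two maps send $c^+(\eta_1;B)$ to $1$. Hence
\[
\Theta_k\big(c^+(\xi_k;A)\big)=\epsilon\,t^{j}\,(t-1)^{k-1}
\]
for some $\epsilon=\pm1$ and $j\in\Z$.

Define $\Phi_k(w)$ to be the coefficient of $t^{k-1}$ in
$\epsilon\,t^{-j}\Theta_k(w)$, with respect to the basis
$1,t,\ldots,t^{n-1}$. Since $n\geq2$, both $1$ and $t$ belong to this
basis. So $\Phi_k(c^+(\xi_k;A))=1$.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}\label{s:proof}

The stabilizations in $\mathcal L_2$ were made in order to apply the
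following result of Christian and Menke.

\begin{thm}[{\cite[\S1]{CM}}]\label{t:CM}
Let $K$ be a Legendrian knot in a contact three--manifold $(M,\zeta)$, and
let $(M',\zeta')$ be obtained by Legendrian surgery on the double
stabilization $S_+S_-(K)$. Then every weak filling of $(M',\zeta')$ is
obtained from a weak filling of $(M,\zeta)$ by attaching a symplectic
two--handle along $S_+S_-(K)$. \qed
\end{thm}

\begin{prop}\label{p:area}
If $(X,\om)$ is a weak filling of $(Y,\xi_2)$, then $[\om|_Y]\neq0$.
\end{prop}

\begin{proof}
Stabilization is a local operation, so each component of $\mathcal L_2$
is still doubly stabilized after surgery on any of the others. Applying
Theorem~\ref{t:CM} three times, we find $X=X_0\cup W$, where
$(X_0,\om|_{X_0})$ is a weak filling of $(Y_0,\eta_2)$. By
Lemma~\ref{l:homology}, the value of $[\om]$ on a generator of $H_2(Y)$ is
\begin{equation}\label{e:area}
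n\int_T\om-\int_S\om .
\end{equation}

We claim that $\int_S\om=0$. The filling $X_0$ embeds symplectically in a
closed symplectic four--manifold with $b_2^+>1$~\cite{El2,Et}, which has a
non--zero Seiberg--Witten invariant~\cite{Ta}. The sphere $S$ lies in the
hypersurface $Y_0$, so it has self--intersection zero. If its area were
non--zero, its homology class would have infinite order. An embedded
sphere with these two properties makes all the Seiberg--Witten invariants
vanish~\cite{FS}. This proves the claim.

Next we claim that $\int_T\om\neq0$; compare~\cite{GH,NW}. Otherwise $e^T$
acts as the identity on the coefficient ring $\Z[\R]$ of
Theorem~\ref{t:weak}. Then $\widehat c(\eta_2;\Z[\R])=0$ by
Theorem~\ref{t:lutz}, which contradicts Theorem~\ref{t:weak}.

The two claims show that~\eqref{e:area} is non--zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Section~\ref{s:surgery} provides infinitely many hyperbolic manifolds $Y$.
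They have $b_1(Y)=1$ by Lemma~\ref{l:homology}, and $\xi_1$ and $\xi_2$ are
homotopic by Lemma~\ref{l:homotopic}.

The symplectic form of a strong filling is exact on the boundary. So
part~(a) follows from Lemma~\ref{l:fillings} and
Proposition~\ref{p:area}.

The map $\Phi_2$ of Proposition~\ref{p:functional} descends to
$HF_{red}(-Y;A)$ and takes the value $1$ on the contact class. This proves
part~(b).

For part~(c), note that $\Lambda\cong\F[u,u^{-1}]$ is a principal ideal
domain. The contact class is homogeneous, and its $Spin^c$ structure and
degree depend only on the homotopy class of the plane field~\cite{OS2}.
By Lemma~\ref{l:homotopic}, the classes $c_k=\widehat c(\xi_k;\Lambda)$
therefore lie in the same homogeneous summand $H$ of $\hf(-Y;\Lambda)$.
The $Spin^c$ structure is torsion, so $H$ is a finitely generated
$\Lambda$--module.

Composing $\Phi_k$ with $\hf\to HF^+$ gives a $\Lambda$--linear map
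$H\to\Lambda$ which sends $c_k$ to $1$. If $H_k$ is its kernel, then
\[
H=\Lambda c_1\oplus H_1=\Lambda c_2\oplus H_2,\qquad
\Lambda c_1\cong\Lambda c_2\cong\Lambda .
\]
The structure theorem for modules over a principal ideal domain gives
$H_1\cong H_2$. So $H$ has an automorphism sending $c_1$ to $c_2$. We
extend it by the identity on the other summands.
\end{proof}

\noindent
{\bf Remarks.}
(1) The value $b_1(Y)=1$ is the smallest possible, since weak and strong
fillability agree when $b_1(Y)=0$.

(2) The assumption $n\geq2$ is used only in the last lines of the proof of
Proposition~\ref{p:functional}. For $n=1$ and untwisted coefficients one
has $t=1$, and $\Theta_2$ kills the contact class.

(3) The structure $\xi_2$ has no planar torsion of any order, and in
particular no Giroux torsion. Indeed, planar torsion makes the untwisted
contact class in embedded contact homology vanish~\cite{We}, and with
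$\Z/2\Z$ coefficients this class corresponds to $c^+$~\cite{CGH}.

(4) The argument needs stabilizations of both signs, and we have not
settled the question for universally tight contact structures. We also
make no claim about the invariants of $\xi_2$ coming from symplectic field
theory.

\begin{thebibliography}{GHV}

\bibitem[CM]{CM} A.~Christian and M.~Menke, \emph{A JSJ-type decomposition
theorem for symplectic fillings}, arXiv:1807.03420.

\bibitem[CGH]{CGH} V.~Colin, P.~Ghiggini and K.~Honda, \emph{Equivalence of
Heegaard Floer homology and embedded contact homology via open book
decompositions}, Proc. Natl. Acad. Sci. USA \textbf{108} (2011).

\bibitem[DG]{DG} F.~Ding and H.~Geiges, \emph{Symplectic fillability of
tight contact structures on torus bundles}, Algebr. Geom. Topol.
\textbf{1} (2001).

\bibitem[DL]{DL} F.~Ding and Y.~Li, \emph{Strong symplectic fillability of
contact torus bundles}, Geom. Dedicata \textbf{195} (2018).

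\bibitem[El1]{El1} Y.~Eliashberg, \emph{Unique holomorphically fillable
contact structure on the 3-torus}, Internat. Math. Res. Notices (1996).

\bibitem[El2]{El2} Y.~Eliashberg, \emph{A few remarks about symplectic
filling}, Geom. Topol. \textbf{8} (2004).

\bibitem[Et]{Et} J.~Etnyre, \emph{On symplectic fillings}, Algebr. Geom.
Topol. \textbf{4} (2004).

\bibitem[EH]{EH} J.~Etnyre and K.~Honda, \emph{Tight contact structures with
no symplectic fillings}, Invent. Math. \textbf{148} (2002).

\bibitem[FS]{FS} R.~Fintushel and R.~Stern, \emph{Immersed spheres in
4-manifolds and the immersed Thom conjecture}, Turkish J. Math.
\textbf{19} (1995).

\bibitem[Ga]{Ga} D.~Gay, \emph{Four-dimensional symplectic cobordisms
containing three-handles}, Geom. Topol. \textbf{10} (2006).

\bibitem[Gh]{Gh} P.~Ghiggini, \emph{Ozsv\'ath--Szab\'o invariants and
fillability of contact structures}, Math. Z. \textbf{253} (2006).

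\bibitem[GH]{GH} P.~Ghiggini and K.~Honda, \emph{Giroux torsion and twisted
coefficients}, arXiv:0804.1568.

\bibitem[GHV]{GHV} P.~Ghiggini, K.~Honda and J.~Van Horn-Morris, \emph{The
vanishing of the contact invariant in the presence of torsion},
arXiv:0706.1602.

\bibitem[GV]{GV} P.~Ghiggini and J.~Van Horn-Morris, \emph{Tight contact
structures on the Brieskorn spheres $-\Sigma(2,3,6n-1)$ and contact
invariants}, J. Reine Angew. Math. \textbf{718} (2016).

\bibitem[Gi]{Gi} E.~Giroux, \emph{Une structure de contact, m\^eme tendue,
est plus ou moins tordue}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994).

\bibitem[Go]{Go} R.~Gompf, \emph{Handlebody construction of Stein surfaces},
Ann. of Math. \textbf{148} (1998).

\bibitem[LS]{LS} P.~Lisca and A.~Stipsicz, \emph{Ozsv\'ath--Szab\'o
invariants and tight contact three-manifolds, I}, Geom. Topol. \textbf{8}
(2004).

\bibitem[Mi]{Mi} H.~Min, \emph{Strongly fillable contact structures without
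Liouville fillings}, arXiv:2205.09912.

\bibitem[My]{My} R.~Myers, \emph{Excellent 1-manifolds in compact
3-manifolds}, Topology Appl. \textbf{49} (1993).

\bibitem[NW]{NW} K.~Niederkr\"uger and C.~Wendl, \emph{Weak symplectic
fillings and holomorphic curves}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{44} (2011).

\bibitem[OO]{OO} H.~Ohta and K.~Ono, \emph{Simple singularities and topology
of symplectically filling 4-manifold}, Comment. Math. Helv. \textbf{74}
(1999).

\bibitem[OS1]{OS1} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and
genus bounds}, Geom. Topol. \textbf{8} (2004).

\bibitem[OS2]{OS2} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Heegaard Floer homology
and contact structures}, Duke Math. J. \textbf{129} (2005).

\bibitem[OS3]{OS3} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic triangles
and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006).

\bibitem[Pl]{Pl} O.~Plamenevskaya, \emph{Contact structures with distinct
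Heegaard Floer invariants}, Math. Res. Lett. \textbf{11} (2004).

\bibitem[Ta]{Ta} C.~H.~Taubes, \emph{The Seiberg--Witten invariants and
symplectic forms}, Math. Res. Lett. \textbf{1} (1994).

\bibitem[Th]{Th} W.~Thurston, \emph{The geometry and topology of
three-manifolds}, Princeton lecture notes, 1979.

\bibitem[We]{We} C.~Wendl, \emph{A hierarchy of local symplectic filling
obstructions for contact 3-manifolds}, Duke Math. J. \textbf{162} (2013).

\end{thebibliography}

\end{document}
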